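\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathbb X}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\p}{\mathfrak p}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Ig}{\mathrm{Ig}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
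\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp congruences in the $\mu$-ordinary setting]{Sharp congruences and nonvanishing for $p$-adic families of automorphic forms in the $\mu$-ordinary setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eischen and Mantovan constructed $p$-adic differential operators $\Theta^\lambda$ on the $\mu$-ordinary Igusa tower of a unitary Shimura variety. For the weights they call simple, they gave a sufficient condition for $\Theta^\lambda f$ and $\Theta^{\lambda'}f$ to be congruent. We treat all symmetric weights, and we prove a converse that holds for each classical automorphic form separately.

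For every odd unramified $p$ and every classical form $f$ of level prime to $p$, we compute the valuation of $\Theta^\lambda f$ and, for large weights, that of $\Theta^\lambda f-\Theta^{\lambda'}f$, up to an error bounded independently of the weights. The form may be vector-valued and the Shimura variety may be compact. For algebraic $f$ and almost all $p$, the error is bounded by an explicit function of the signature, which is zero for simple weights. In particular, after division by periods, the $p$-adic families obtained from $f$ vanish nowhere.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to produce a family of $p$-adic modular forms is to apply a $p$-adically varying power of $\theta=q\,d/dq$ to a fixed form $f$. Two facts underlie this construction. First, $\theta^kf$ and $\theta^{k'}f$ are congruent when $k$ and $k'$ are large and congruent. Second, a nonconstant classical form of level prime to $p$ has a nonzero Fourier coefficient of index prime to $p$. So the family is nonzero, and the congruences cannot be improved by more than a constant.

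N.\ Katz extended the first fact to Hilbert modular forms \cite{KatzCM}, and E.\ Eischen, J.\ Fintzen, E.\ Mantovan, and I.\ Varma extended it to unitary groups at completely split primes \cite{EFMV}. At a general unramified prime the ordinary locus can be empty. Eischen and Mantovan \cite{EM} constructed operators $\Theta^\lambda$ over the $\mu$-ordinary locus instead (see also E.\ de Shalit and E.\ Goren \cite{dSG}). Their main theorem \cite[Theorem 6.3.10]{EM} gives congruences among these operators when the weights are \emph{simple}, and they raised the question of lifting this restriction.

The strongest later results that we know are due to A.\ Graham, P.\ van Hoften, and S.\ Howe \cite{GHH2}. For Shimura varieties of Hodge type, they integrate the operators of order one to an action of a formal group. They then use $p$-adic Fourier theory \cite{ST, GHH1} to interpolate the algebra that these operators generate. When the ordinary locus is empty, this algebra need not contain all the $\Theta^\lambda$. Moreover, interpolation of operators does not tell whether the family attached to a given classical form is nonzero, or which congruences it satisfies.

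The present paper establishes both facts in the $\mu$-ordinary setting, for all symmetric weights and all classical forms.

\subsection{Main results and organization of the paper}

Let $F/F_0$ be the CM extension defining the unitary group, let $p$ be an odd prime unramified in $F$, and let $v$ denote $p$-adic valuation. For a real place $\tau$ of $F_0$, let $b_\tau$ be the smaller entry of the signature at $\tau$. Frobenius $\sigma$ permutes these places. A symmetric weight $\lambda$ is given by its successive differences $k_{\tau,r}\geq0$, for $1\leq r\leq b_\tau$. Its \emph{length} is the largest $r$ for which some $k_{\tau,r}$ is nonzero. We attach to $\lambda$ a period $\Omega^\lambda\in\C_p^\times$, of valuation
\begin{equation}\label{ell}
\ell(\lambda)=\sum_{\tau,r}k_{\tau,r}\,\rho_{\tau,r},\qquad \rho_{\tau,r}=\sum_{j\geq1}\frac{\max(0,\,r-b_{\sigma^j\tau})}{p^j},
\end{equation}
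and we put $\vartheta^\lambda=\Theta^\lambda/\Omega^\lambda$. We also define an explicit integer $c(\lambda)$ between $0$ and $[F_0:\Q]n^2/4$, where $n$ is the dimension of the Hermitian space. The simple weights are those with $c(\lambda)=0$, and for them $\Omega^\lambda=1$.

Let $d^\times=d^\times(\lambda,\lambda')$ be the largest $m$ such that $\lambda$ and $\lambda'$ agree modulo $p^m$ as characters of the integral points of the torus. We call the pair $(\lambda,\lambda')$ \emph{large} if the entries at which the weights differ are not too small. It suffices that they be at least $d^\times$; a condition of this kind also appears in \cite{EFMV, EM}. Section \ref{invariants} gives the exact definitions.

\begin{thm}[Rough form of Theorem \ref{main}]\label{intro1}
Let $f\neq0$ be a classical automorphic form, of any weight and of level prime to $p$. There is an integer $\rk(f)$, independent of $p$, such that $\Theta^\lambda f\neq0$ if and only if $\lambda$ has length at most $\rk(f)$. For all such $\lambda$,
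\[v(\Theta^\lambda f)=\ell(\lambda)+O(1).\]
For all large pairs of such weights,
\begin{align*}
v(\Theta^\lambda f-\Theta^{\lambda'}f)&=\min\bigl\{v(\Omega^\lambda-\Omega^{\lambda'}),\ \ell(\lambda)+d^\times\bigr\}+O(1),\\
v(\vartheta^\lambda f-\vartheta^{\lambda'}f)&=d^\times+O(1).
\end{align*}
The errors are bounded independently of $\lambda$ and $\lambda'$. If $f$ is defined over $\bar\Q$, then for all but finitely many $p$ they are at most $c(\lambda)$ in the first formula and $2c(\lambda+\lambda')$ in the other two.
\end{thm}

The condition on the length is empty when the weight of $f$ is in the range of the holomorphic discrete series (Remark \ref{hds}). For the operators themselves, we obtain two-sided bounds at every odd unramified $p$ and for every pair of weights.

\begin{thm}[Rough form of Theorem \ref{operators}]\label{intro2}
For all symmetric weights $\lambda\neq\lambda'$,
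\[\ell(\lambda)-c(\lambda)\leq v(\Theta^\lambda)\leq\ell(\lambda)\qquad\text{and}\qquad \delta-2c(\lambda+\lambda')\leq v(\Theta^\lambda-\Theta^{\lambda'})\leq\delta,\]
where $\delta$ is the number in \eqref{delta} for $\alpha=\Omega^\lambda$ and $\alpha'=\Omega^{\lambda'}$.
\end{thm}

For simple weights this gives a necessary and sufficient condition for congruence (Corollary \ref{kummer}). For other weights, the congruences of \cite{EM} hold for the $\vartheta^\lambda$ with a bounded loss, but they do not extend to the $\Theta^\lambda$ (Remark \ref{failure}).

We leave three points open. When $c>0$, we do not determine the exact valuation within these bounds, although it is eventually periodic after subtracting $\ell(\lambda)$ (Remark \ref{periodic}). We do not bound the exceptional primes in Theorem \ref{intro1}, or the errors at those primes. Finally, for pairs that are not large, the two bounds in Theorem \ref{main} need not match.

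Section \ref{prelim} introduces the operators and the periods. Section \ref{structure} finds a formal group inside the $\mu$-ordinary deformation space, on which $\Theta^\lambda$ becomes an invariant differential operator. Section \ref{opsection} proves Theorem \ref{intro2}. Section \ref{nonvanishing} shows that the $p$-depletion of a classical form is nonzero, which is the main step. Section \ref{families} deduces Theorem \ref{intro1} and its consequences for families.

\subsection{Challenges, and ideas taken from earlier work}

The $\mu$-ordinary deformation space is a cascade in the sense of B.\ Moonen \cite{Moonen}, and in general it is not a group. We restrict to a subspace that is a group, and on it we imitate the Serre--Tate coordinates of \cite{KatzST}. The use of Cartier duality to study divisibility of invariant derivations goes back to Katz \cite{KatzDiv}. For Lubin--Tate groups, estimates like our Proposition \ref{estimate} were proved by K.\ Bannai and S.\ Kobayashi \cite{BK}. The description of Maass--Shimura operators by vector fields on a frame bundle is in \cite[Section 1.2]{GHH2}. The principle that torsion points act as Hecke operators is \cite[Theorem C]{GHH2}; we need it for a larger group, so we prove it here.

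The greater difficulty is nonvanishing, since there may be no Fourier expansion. We use the representation at $p$ generated by $f$ instead. A $p$-adic estimate shows that if this representation had small rank in the sense of R.\ Howe \cite{Howe}, then a power of $\Theta^\lambda$ would kill $f$. An induction with Fourier--Jacobi coefficients then produces a unimodular matrix in the spectrum of the spherical vector. This induction follows \cite{Howe}, and it is a local relative of arguments for Siegel modular forms such as those in \cite{BD}.

\section{Preliminaries and background}\label{prelim}

\subsection{Notation and conventions}

Let $F$ be a CM field with maximal totally real subfield $F_0$ and conjugation $*$. Let $p$ be an odd prime unramified in $F$. We fix an isomorphism $\iota$ of $\C$ with $C=\C_p$, and we normalize $v$ by $v(p)=1$. Put $\F=\bar\F_p$ and $\W=W(\F)\subset\CO_C$, with Frobenius $\sigma$. Let $\T$ be the set of embeddings of $F$ in $\C$. Let $\T_0\subset\T$ be a CM type, which we identify with the set of embeddings of $F_0$. Via $\iota$, Frobenius acts on the embeddings of $F$ and of $F_0$.

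The letter $\p$ denotes a prime of $F_0$ above $p$. We write $e_\p$ for its degree, $\CO_\p$ for the ring of integers of $F_{0,\p}$, and $\CO_{F,\p}$ for the maximal order of $F_\p=F\otimes_{F_0}F_{0,\p}$. We write $\tau|\p$ if $\tau$ induces $\p$.

Fix a Hermitian space of dimension $n$ over $F$, with a lattice that is self-dual at $p$. Let $G$ be its \emph{special} unitary group, viewed over $\Q$. Let $\Sh$ be the associated smooth PEL moduli scheme over $\W$, of neat level $K=K^pK_p$ with $K_p$ hyperspecial. This is the setting of \cite[Sections 5 and 6]{EM}, except that we allow the slope $1/2$. The Hodge bundle is $\omega=\bigoplus_{\tau\in\T}\omega_\tau$. Put
\[a_\tau=\operatorname{rank}\omega_\tau,\qquad b_\tau=\min(a_\tau,a_{\tau^*}),\qquad R_\p=\max_{\tau|\p}b_\tau,\]
so that $a_\tau+a_{\tau^*}=n$ and $R_\p\leq n/2$. We assume that some $b_\tau$ is positive. A \emph{classical form} of dominant weight $\kappa$ is a section of the automorphic bundle $\omega^\kappa$ over $\Sh_\C$.

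From now on, a \emph{weight} $\lambda$ means a symmetric weight. It is a family of integers $k_{\tau,r}\geq0$, for $\tau\in\T_0$ and $1\leq r\leq b_\tau$, and we set $k_{\tau,r}=0$ for $r>b_\tau$. In the notation of \cite{EM}, its $i$-th entry at $\tau$ and at $\tau^*$ is $\sum_{r\geq i}k_{\tau,r}$. For variables $X^\tau_{ij}$, with $\tau\in\T_0$, $i\leq a_\tau$ and $j\leq a_{\tau^*}$, put
\[\Delta_\lambda(X)=\prod_{\tau,r}\Bigl(\det\,(X^\tau_{ij})_{i,j\leq r}\Bigr)^{k_{\tau,r}}.\]

\subsection{Numerical invariants of weights}\label{invariants}

Let $r_\p(\lambda)$ be the largest $r$ with $k_{\tau,r}\neq0$ for some $\tau|\p$, or $0$ if there is none. Put $\br(\lambda)=(r_\p(\lambda))_\p$. For any $\br=(r_\p)$ with $0\leq r_\p\leq R_\p$, put
\[c(\br)=\sum_\p\ \sum_{\tau\in\T_0,\ \tau|\p}r_\p\max(0,\,r_\p-b_\tau),\qquad c(\lambda)=c(\br(\lambda)).\]
A weight is simple in the sense of \cite[Definition 6.3.5]{EM} exactly when $r_\p(\lambda)\leq b_\tau$ for all $\p$ and all $\tau|\p$. This is equivalent to $c(\lambda)=0$, and also to $\ell(\lambda)=0$.

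The \emph{block} of $\lambda$ at $(\p,r)$ is the vector $(k_{\tau,r})_{\tau|\p}$. Its \emph{size} is the sum of its entries.

\begin{defi}
Let $\lambda=(k_{\tau,r})$ and $\lambda'=(k'_{\tau,r})$ be distinct weights. If
\[\sum_{j=0}^{e_\p-1}p^j\,(k_{\sigma^j\tau,r}-k'_{\sigma^j\tau,r})\equiv0\pmod{p^{e_\p}-1}\qquad\text{for all $\p$, all $\tau|\p$ and all $r$,}\]
put $d^\times=1+\min_{\tau,r}v(k_{\tau,r}-k'_{\tau,r})$. Otherwise put $d^\times=0$. Let $d$ be the minimum of $d^\times$ and of the sizes of the blocks of $\lambda$ and $\lambda'$ at those $(\p,r)$ where the two blocks differ. The pair $(\lambda,\lambda')$ is \emph{large} if $d=d^\times$. Given $\alpha,\alpha'\in C^\times$, put
\begin{equation}\label{delta}
\delta=\min\{v(\alpha-\alpha'),\,v(\alpha)+d\},\qquad \delta^\times=\min\{v(\alpha-\alpha'),\,v(\alpha)+d^\times\}.
\end{equation}
\end{defi}

For $s=(s_{\tau,r})$ with entries in $\CO_C$, write $s^\lambda=\prod s_{\tau,r}^{k_{\tau,r}}$. For $t=(t_{\p,r})$ with $t_{\p,r}\in\CO_\p$ and $r\leq r_\p(\lambda+\lambda')$, write $s(t)=(\tau(t_{\p,r}))_{\tau,r}$.

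\begin{lem}\label{binomial}
Let $Q(s)=\alpha s^\lambda-\alpha's^{\lambda'}$.
\begin{enumerate}
\item If $s\equiv s(t)\bmod p$ for some $t$, then $v(Q(s))\geq\delta$.
\item There is a $t$, with at most one entry different from $1$, such that $v(Q(s(t)))=\delta$.
\item There is a $t$, with unit entries, such that $v(Q(s))=\delta^\times$ whenever all entries of $s-s(t)$ have valuation $>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider one pair $(\p,r)$ at which the blocks $k$ and $k'$ differ. If $p\mid t_{\p,r}$, then $s^k$ and $s^{k'}$ both have valuation at least $d$. If $t_{\p,r}$ is a unit with Teichm\"uller part $t_0$, write $s_{\tau,r}=\tau(t_0)\exp(pw_\tau)$ with $w_\tau\in\CO_C$. Then
\begin{equation}\label{unitcase}
s^{k-k'}=\prod_{\tau|\p}\tau(t_0)^{k_\tau-k'_\tau}\cdot\exp\Bigl(p\sum_{\tau|\p}(k_\tau-k'_\tau)w_\tau\Bigr),
\end{equation}
so $v(s^k-s^{k'})\geq d^\times$. Multiplying over the blocks gives $v(s^\lambda-s^{\lambda'})\geq d$.

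The embeddings $\tau|\p$ are linearly independent modulo $p$. So \eqref{unitcase} also shows that $v(s(t)^\lambda-s(t)^{\lambda'})=d^\times$ for some $t$ with one unit entry and all other entries $1$. Suppose $d<d^\times$, and take a pair of distinct blocks one of which has size $d$. The other has size at least $p^{d^\times-1}\geq d^\times$. Taking $t_{\p,r}=p$ there, and $1$ elsewhere, gives $v(s(t)^\lambda-s(t)^{\lambda'})=d$.

Now write $Q=(\alpha-\alpha')s^{\lambda'}+\alpha(s^\lambda-s^{\lambda'})$. This gives (1). The values $\delta$ and $\delta^\times$ are attained at $t=1$ when they equal $v(\alpha-\alpha')$, and otherwise at the points just found. Finally, moving $s$ as in (3) changes $s^{\lambda-\lambda'}$ by an element of valuation $>d^\times$, by \eqref{unitcase}. This does not change the valuation of $Q=s^{\lambda'}(\alpha s^{\lambda-\lambda'}-\alpha')$.
\end{proof}

\subsection{The canonical lifting and its periods}

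Let $\X/\W$ be Moonen's canonical lifting of the $\mu$-ordinary Barsotti--Tate group, with its $\CO_F$-action and polarization \cite[Sections 1.2.3, 2.3 and 3.2]{Moonen}. It decomposes as
\[\X=\bigoplus_\p\bigoplus_{i=1}^n\X_{\p,i}.\]
Here the Tate module of $\X_{\p,i}$ is free of rank one over $\CO_{F,\p}$. For $\tau|\p$, the $\tau$-part of its module of invariant differentials has rank one if $i\leq a_\tau$, and is zero otherwise. We choose the decomposition so that the polarization identifies $\X_{\p,n+1-i}$ with the dual $\X_{\p,i}^\vee$ for $i\leq R_\p$.

Choose a generator $\eps_{\tau,i}$ of each of these $\tau$-parts. For $i\leq R_\p$, choose an $\CO_{F,\p}$-generator $\xi_{\p,i}$ of $T_p\X_{\p,i}^\vee=\Hom_{\CO_C}(\X_{\p,i},\mu_{p^\infty})$. Define periods by
\[\xi_{\p,i}^*(dq/q)=\sum_\tau\Omega_{\tau,i}\,\eps_{\tau,i},\qquad \Omega^\lambda=\prod_{\tau,r}\Bigl(\prod_{i\leq r}\Omega_{\tau,i}\Omega_{\tau^*,i}\Bigr)^{k_{\tau,r}}.\]
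If $\X_{\p,i}$ is multiplicative, then $\xi_{\p,i}$ is defined over $\W$, and we choose the $\eps_{\tau,i}$ so that $\Omega_{\tau,i}=1$. Thus $\Omega^\lambda=1$ for simple $\lambda$.

\begin{lem}\label{periods}
We have $v(\Omega_{\tau,i})=\sum p^{-j}$, the sum being over the $j\geq1$ with $a_{\sigma^j\tau}<i$. Consequently $v(\Omega^\lambda)=\ell(\lambda)$, and $v(\Omega_{\tau,i}\Omega_{\tau^*,j})<1$ for $i,j\leq R_\p$.
\end{lem}

\begin{proof}
Let $\mathfrak P$ be the prime of $F$ induced by $\tau$, and let $\Gamma=\X_{\p,i}[\mathfrak P]$. Give $\Gamma^\vee$ the transposed action of $\CO_F/\mathfrak P$. By Raynaud's classification \cite[Section 1]{Raynaud},
\[\CO(\Gamma^\vee)=\W[x_{\tau'}]/(x_{\tau'}^p-\gamma_{\tau'}x_{\sigma\tau'}),\qquad \gamma_{\tau'}\mid p,\]
where $\tau'$ runs over the orbit of $\tau$, and $x_{\tau'}$ spans the $\tau'$-eigenspace of the augmentation ideal. The cotangent space of $\Gamma^\vee_\F$ has a nonzero $\tau'$-part exactly when that of $\Gamma_\F$ does not. So $v(\gamma_{\tau'})$ is $1$ if $a_{\sigma\tau'}<i$, and is $0$ otherwise. At the nonzero point defined by $\xi_{\p,i}$, we have $p\,v(x_{\tau'})=v(\gamma_{\tau'})+v(x_{\sigma\tau'})$. Hence $v(x_\tau)$ is the stated sum, which is less than $1$.

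The tangent vector dual to $\eps_{\tau,i}$ is a nonzero element of $\CO(\Gamma_\F)^\vee=\CO(\Gamma_\F^\vee)$. It lies in the $\tau$-eigenspace of the augmentation ideal, so it is a unit multiple of $x_\tau$. Its value at $\xi_{\p,i}$ is $\Omega_{\tau,i}\bmod p$. This proves the formula. The two consequences follow because $a_{\tau'}<i$ and $a_{\tau'^*}<j$ cannot both hold when $i+j\leq n$.
\end{proof}

\subsection{Frames and algebraic differential operators}

A \emph{frame} at a point of $\Sh$ consists of bases $(\eps_{\tau,i})$ of the $\omega_\tau$, for $\tau\in\T$, and an isotropic complement $U=\bigoplus U_\tau$ to $\omega$ in $H=H^1_{\mathrm{dR}}$. Let $(\eps'_{\tau,j})$ be the basis of $U_\tau$ dual to $(\eps_{\tau^*,j})$. Then a frame is the same as a basis $(\eps_{\tau,i},\eps'_{\tau,j})$ of $H_\tau$ beginning with a basis of $\omega_\tau$, for each $\tau\in\T_0$. Let $\CP\to\Sh$ be the scheme of frames.

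By the Kodaira--Spencer isomorphism, the matrix of the Gauss--Manin connection $\nabla$ in this basis identifies the tangent bundle of $\CP$ with $\bigoplus_{\T_0}\mathfrak{gl}_n\otimes\CO_\CP$. Let $\partial^\tau_{ij}$ be the vector field along which $\nabla\eps_{\tau,i}=\eps'_{\tau,j}$ and the other basis vectors are horizontal. These vector fields commute, since $\nabla$ is integrable.

Let $y$ be a point of $\CP$ over a field of characteristic $0$. Extend its basis horizontally to the formal neighborhood of the underlying point of $\Sh$. There $\omega_\tau$ has a unique basis of the form
\begin{equation}\label{flat}
\eps_{\tau,i}+\sum_jz^\tau_{ij}\,\eps'_{\tau,j}.
\end{equation}
The $z^\tau_{ij}$, for $\tau\in\T_0$, are formal coordinates, and $z^{\tau^*}_{ji}=z^\tau_{ij}$. The vectors \eqref{flat} and the $\eps'_{\tau,j}$ define a formal section $\mathbf s_y$ of $\CP$. Pullback by $\mathbf s_y$ turns $\partial^\tau_{ij}$ into $\partial/\partial z^\tau_{ij}$.

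A classical form $f$ of weight $\kappa$ defines a function $\tilde f$ on $\CP_\C$, by pairing $f$ with the highest weight vector
\[\prod_{\tau\in\T}\prod_{r\leq a_\tau}(\eps^\vee_{\tau,1}\wedge\dots\wedge\eps^\vee_{\tau,r})^{\kappa_{r,\tau}-\kappa_{r+1,\tau}},\qquad \kappa_{a_\tau+1,\tau}=0.\]
If $f\neq0$, then $\tilde f\neq0$, by irreducibility. The function $\tilde f$ does not depend on $U$. It is unchanged by \emph{triangular changes} of frame, which add to each $\eps^\vee_{\tau,i}$ a combination of the $\eps^\vee_{\tau,i'}$ with $i'<i$.

Let $\CP_\infty$ be the inverse limit of the $\CP_\C$ over all levels. The group $G(\A_f)$ acts on it by quasi-isogenies, and this action commutes with the $\partial^\tau_{ij}$. By strong approximation, it preserves each connected component. Call a function on $\CP_\infty$ \emph{homogeneous} if it transforms by a character when the bases of the $H_\tau$, for $\tau\in\T_0$, are multiplied by scalars. Linear combinations of Hecke translates of $\Delta_\lambda(\partial)\tilde f$ are homogeneous.

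\begin{lem}\label{density}
Let $\varphi$ be a homogeneous regular function on $\CP_\infty$, and let $y\in\CP_\infty(\C)$. If $\varphi(yg)=0$ for all $g\in G(\A_f^p)$, then $\varphi$ vanishes on the connected component of $y$.
\end{lem}

\begin{proof}
Let $A$ be the abelian variety underlying $y$, and let $G'$ be the special unitary group of $H_1(A,\Q)$. The level structure identifies $G'(\A_f)$ with $G(\A_f)$. Let $\mathcal B$ be the set of families of bases of the $H^1(A,\C)_\tau$, for $\tau\in\T_0$, whose initial segments define a Hodge structure polarized by the given form. This is a connected open subset of a torsor under $\prod_{\T_0}\mathrm{GL}_n(\C)$, and it is stable under $G'(\R)$. Complex uniformization gives a map $\mathbf b\mapsto y(\mathbf b)$, which at each finite level is holomorphic and onto the component of $y$. If $y=y(\mathbf b_0)$, then $y(\gamma\mathbf b_0)=y\gamma^{-1}$ for $\gamma\in G'(\Q)$.

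Let $K_p'\subset G(\Q_p)$ be an open subgroup fixing $\varphi$. Then $\varphi(y(\gamma\mathbf b_0))=0$ for all $\gamma\in G'(\Q)\cap K_p'$. By weak approximation \cite[Chapter 7]{PR}, these $\gamma$ are dense in $G'(\R)$, which is a real form of $\prod\mathrm{SL}_n(\C)$. So the same equality holds for all $\gamma$ near $1$ in $\prod\mathrm{SL}_n(\C)$. By homogeneity, $\varphi(y(\mathbf b))$ vanishes near $\mathbf b_0$, hence on $\mathcal B$.
\end{proof}

\subsection{The Igusa tower and the operators $\Theta^\lambda$}

Over the formal $\mu$-ordinary locus, $A[p^\infty]$ has a slope filtration. The Igusa tower $\Ig$ is the profinite \'etale cover classifying isomorphisms of $\X$ with the associated graded group that respect all structures \cite[Section 3]{EM}. Let $V$ be its $p$-adically complete ring of functions, and put $V_C=V\hat\otimes_\W C$. The valuation $v(D)$ of an operator $D$ is the infimum of $v(Dg)-v(g)$ over $g\neq0$.

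Call local bases $(\eps^\vee_{\tau,i})$ of the $\Lie(A)_\tau$ \emph{adapted} if they are compatible with the slope filtration and lift our fixed bases for $\X$. Two adapted bases differ by a triangular change. So evaluating $\tilde f$ on adapted bases defines an element of $V_C$. It is called $\varPhi(f)$ in \cite{EM}, and we simply write $f$.

The slope filtration of $H$ gives a horizontal complement $U$ to $\omega$ \cite[Proposition 5.2.1]{EM}. Hence $\omega\cong H/U$ has a connection $D$, and so does $\Omega^1$, by Kodaira--Spencer. Let $m$ be the degree of $\Delta_\lambda$. For $g\in V$, the function $\Theta^\lambda g$ is the contraction of $D^mg\in(\Omega^1)^{\otimes m}$ with $\Delta_\lambda(\eps^\vee_{\tau,i}\otimes\eps^\vee_{\tau^*,j})$, formed from any adapted bases. This is the operator of \cite[Theorem 6.3.3]{EM}, except that we omit the nonzero rational factor coming from the Young symmetrizer. Our theorems allow arbitrary scalar factors.

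Let $\CX$ be the set of points of $\Ig(\F)$, each equipped with a lift of its level structure to a full level structure away from $p$. The group $G(\A_f^p)$ acts on $\CX$. Each $x\in\CX$ has a canonical lift over $\W$, with Barsotti--Tate group $\X$. We write $g(x)$ for the value of $g$ at this lift. Since $\Ig_\F$ is reduced,
\begin{equation}\label{sup}
v(g)=\inf_{x\in\CX}v(g(x))\qquad(g\in V_C).
\end{equation}
We fix a level structure at $p$ on $T_p\X$. It identifies $G(\Q_p)$ with the special unitary group of $V_p\X$. Together with $U$ and the $\eps_{\tau,i}$, it turns the canonical lift into a point $y_x\in\CP_\infty(\C)$, and $y_{xg}=y_xg$. At any level hyperspecial at $p$, every connected component of $\CP_\C$ contains the image of some $y_x$. Indeed, the components of the generic and special fibers of $\Sh$ correspond \cite[Corollary 6.4.1.2]{Lan}, and the $\mu$-ordinary locus is dense \cite{Wedhorn}.

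Take the coordinates $z$ attached to $y_x$. The slope filtration, the complement $U$, and the Igusa trivialization are horizontal. So the bases \eqref{flat} are dual to adapted bases and are killed by $D$, and $D(dz^\tau_{ij})=0$. Therefore
\begin{equation}\label{local}
(\Theta^\lambda g)(z)=\Delta_\lambda(\partial/\partial z)\,g(z),\qquad (\Theta^\lambda f)(x)=(\Delta_\lambda(\partial)\tilde f)(y_x),
\end{equation}
for $g\in V_C$ and classical $f$. In particular $\Theta^\lambda\Theta^{\lambda'}=\Theta^{\lambda+\lambda'}$. Lemma \ref{density} now gives the following.

\begin{cor}\label{indep}
For a classical form $f$, we have $\Theta^\lambda f=0$ if and only if $\Delta_\lambda(\partial)\tilde f=0$. The latter condition does not involve $p$ or $\iota$.
\end{cor}

\section{A formal group in the $\mu$-ordinary deformation space}\label{structure}

In this section we fix $\br=(r_\p)$ with $0\leq r_\p\leq R_\p$, and we put $c=c(\br)$. Let $Y=\bigoplus_\p\bigoplus_{i\leq r_\p}\X_{\p,i}$. Then $\X=(Y\oplus Y^\vee)\oplus Z$, where $Y$ and $Y^\vee$ are isotropic and $Z$ is orthogonal to both.

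\subsection{Self-dual extensions}

\begin{prop}\label{group}
There are a $p$-divisible formal group $\CH/\W$, of height $\sum_\p e_\p r_\p^2$ and with $\dim\CH^\vee=c$, and closed immersions $o_x:\CH\to\Ig^\wedge_x$ for $x\in\CX$, with the following properties. The origin maps to the canonical lift. For $\tau|\p$, the pullback of $z^\tau_{ij}$ vanishes unless $i,j\leq r_\p$. The remaining $z^\tau_{ij}$ pull back to the coordinates of the logarithm of $\CH$ in a basis of $\Lie\CH$ that does not depend on $x$.
\end{prop}

\begin{proof}
On Artin local $\W$-algebras with residue field $\F$, let $\CE$ be the functor of $\CO_F$-linear extensions $0\to Y\to E\to Y^\vee\to0$ with a splitting over $\F$. It is a group under Baer sum. It is the product, over the primes $\mathfrak P|\p$ of $F$ and over $i,j\leq r_\p$, of the analogous functors for the $\mathfrak P$-parts of $\X_{\p,n+1-j}$ and $\X_{\p,i}$. These two groups have different slopes, because some $\tau$ inducing $\mathfrak P$ has $b_\tau\geq r_\p$. By \cite[Theorem 2.3.3]{Moonen}, each factor is a $p$-divisible formal group of height $[F_{\mathfrak P}:\Q_p]$. Grothendieck--Messing theory \cite{Messing} gives
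\[\Lie\CE=\bigoplus_{\tau\in\T}\Lie(Y)_\tau\otimes\Lie(Y)_{\tau^*}.\]

Duality and the polarization of $Y\oplus Y^\vee$ define an involution of the group $\CE$. Its fixed subgroup $\CH$ classifies the extensions to which the polarization lifts, and it is a direct factor since $p$ is odd. The involution is conjugate-linear. So it exchanges the summands for $\tau$ and $\tau^*$, and any unit $a\in\CO_F\otimes\Z_p$ with $a^*=-a$ exchanges its two eigenspaces. Hence $\CH$ has half the height of $\CE$, and $\Lie\CH$ projects isomorphically onto the sum over $\T_0$. Its dimension is $\sum_\p\sum_{\tau|\p}r_\p\min(r_\p,b_\tau)$, with $\tau\in\T_0$. This gives $\dim\CH^\vee=c$.

By the Serre--Tate theorem, $E\mapsto E\oplus Z$ defines a morphism $o_x$. It is injective on tangent spaces modulo $p$, so it is a closed immersion.

The crystal of $E$ is an extension of constant crystals. On the formal neighborhood of the origin in the generic fiber, it has a unique horizontal splitting extending the one at the origin. The Hodge filtrations of $Y$, $Y^\vee$ and $Z$ are constant. So the $z^\tau_{ij}$ with $i,j\leq r_\p$ are the matrix entries of the obstruction for this splitting to respect the Hodge filtrations, and the other $z^\tau_{ij}$ vanish. This obstruction is additive under Baer sum. Its differential at the origin is, up to sign, the above identification of $\Lie\CH$. Hence it is the logarithm.
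\end{proof}

Let $\CA=\CO(\CH_{\CO_C})[1/p]$, with the Gauss valuation. We again write $\partial^\tau_{ij}$, for $i,j\leq r_\p$, for the invariant derivations dual to the $dz^\tau_{ij}$. For $g\in V_C$, put $g_x=o_x^*g\in\CA$. By \eqref{sup} and \eqref{local},
\begin{equation}\label{restrict}
v(g)=\inf_xv(g_x),\qquad (\Theta^\lambda g)_x=\Delta_\lambda(\partial)\,g_x\quad\text{if }\br(\lambda)\leq\br.
\end{equation}

\subsection{Serre--Tate characters and torsion points}

Let $\Lambda=\prod_\p\Her_{r_\p}(\CO_{F,\p})$ be the lattice of families of Hermitian matrices. The subgroup of $G(\Q_p)$ acting trivially on $V_pZ$ is $\prod_\p \mathrm{SU}(r_\p,r_\p)(F_{0,\p})$. Let $N$ be the unipotent radical of the stabilizer of $V_pY$ in this group.

Fix a basis of $\Z_p(1)$. It gives a character $\psi$ of $\Q_p/\Z_p$, which we extend to $F_0\otimes\Q_p$ by the trace. The basis $(\xi_{\p,i})$ of $T_pY^\vee$ and the dual basis of $T_pY$ identify $N$ with $\Lambda[1/p]$. The smooth characters of $N$ are then $\psi_T(u)=\psi(\tr Tu)$, for $T\in\Lambda[1/p]$. We fix the sign and transposition in this identification so that, in terms of the Weil pairing,
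\begin{equation}\label{psiT}
\psi_T(u)=\psi\Bigl(\pm\tfrac12\sum_{\p,i,j}\bigl\langle\xi_{\p,i},\,T_{\p,ij}\,(u-1)\xi_{\p,j}\bigr\rangle\Bigr),
\end{equation}
with the sign that occurs in the next proof. For $T\in\Lambda$, put
\[\eta(T)=\bigl(\Omega_{\tau,i}\,\Omega_{\tau^*,j}\,\tau(T_{\p,ij})\bigr)_{\tau,i,j}\in\CO_C^{\dim\CH}.\]

\begin{prop}\label{characters}
\begin{enumerate}
\item There is an isomorphism $T\mapsto q_T$ of $\Lambda$ with $\Hom(\CH_{\CO_C},\hat{\mathbb G}_m)$ such that $\partial^\tau_{ij}q_T=\eta(T)^\tau_{ij}\,q_T$.
\item There is a homomorphism $\zeta\mapsto u_\zeta$ from $\CH[p^\infty](C)$ to $N/\Lambda$ such that $q_T(\zeta)=\psi_T(u_\zeta)$ for all $T\in\Lambda$, and $f_x(\zeta)=\tilde f(y_xu_\zeta)$ for all classical $f$ and all $x\in\CX$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi,\xi'\in T_pY^\vee$. View them as homomorphisms $\xi:Y\to\mu_{p^\infty}$ and $\xi':\Q_p/\Z_p\to Y^\vee$ over $\CO_C$. Pushing out the universal extension $E$ by $\xi$ and pulling it back by $\xi'$ gives an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$, split along the origin. Let $q(\xi,\xi')$ be its Serre--Tate parameter (see \cite{KatzST} and \cite[Appendix]{Messing}). Pushout and pullback respect Baer sums, so $q(\xi,\xi')$ is a character of $\CH_{\CO_C}$, and it is $\Z_p$-bilinear in $(\xi,\xi')$. By functoriality of the Grothendieck--Messing classification, its differential at the origin is $\xi^*(dq/q)\otimes\xi'^*(dq/q)$, up to a universal sign. We remove this sign by inverting $q(\xi,\xi')$ if necessary. Put
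\[q_T=\prod_{\p,i,j}q(\xi_{\p,i}\circ T_{\p,ij},\ \xi_{\p,j})^{1/2}.\]
Since $z^{\tau^*}_{ji}=z^\tau_{ij}$ and $T$ is Hermitian, the terms for $\tau$ and $\tau^*$ contribute equally to the differential. So $d\log q_T=\sum\eta(T)^\tau_{ij}\,dz^\tau_{ij}$, with $\tau$ running over $\T_0$.

Suppose $T_\p\not\equiv0\bmod p$, and choose $\tau|\p$ with $b_\tau\geq r_\p$. Then $\tau(T_\p)$ has a unit entry, so $\eta(T)\not\equiv0\bmod p$ by Lemma \ref{periods}. Hence $q_T$ is not a $p$-th power. Both $\Lambda$ and $\Hom(\CH_{\CO_C},\hat{\mathbb G}_m)=T_p\CH^\vee$ are free over $\Z_p$, of rank equal to the height of $\CH$. This proves (1).

Let $p^h\zeta=0$. Then $p^h$ times the splitting over $\F$ lifts to a homomorphism $s:Y^\vee\to E_\zeta$. So the identity of the special fiber lifts to a quasi-isogeny $E_\zeta\to Y\oplus Y^\vee$. It induces the identity on $Y$ and on $Y^\vee$, and by rigidity it respects the $\CO_F$-actions and the polarizations. It therefore carries $T_pE_\zeta$ to $u_\zeta(T_pY\oplus T_pY^\vee)$ for a unique $u_\zeta\in N/\Lambda$.

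Let $\xi'_h\in Y^\vee[p^h]$ be the image of $\xi'$. Then $(u_\zeta-1)\xi'=-s(\xi'_h)$ in $V_pY/T_pY=Y(C)$. The Serre--Tate parameter is $p^m$ times a lift of the point $p^{-m}$ of the split extension, for $m$ large. Using $s$ to choose the lift gives $q(\xi,\xi')(\zeta)=\xi(s(\xi'_h))^{\pm1}$, with a universal sign. By \eqref{psiT}, $q_T(\zeta)=\psi_T(u_\zeta)$. The $\psi_T$ separate the points of $N/\Lambda$, so $u_\zeta$ is additive in $\zeta$.

By the Serre--Tate theorem, our quasi-isogeny comes from one between the abelian schemes at $o_x(\zeta)$ and $o_x(0)$. So $y_xu_\zeta$ is the abelian variety at $o_x(\zeta)$, with the frame transported from $y_x$. The quasi-isogeny is the identity over $\F$, so it respects the slope filtrations and the Igusa structures. The transported bases are therefore adapted over $C$, and $\tilde f(y_xu_\zeta)=f_x(\zeta)$.
\end{proof}

\subsection{Estimates for invariant operators}

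A locally constant function $\phi:\Lambda\to C$ is uniquely a finite sum $\phi(T)=\sum_\zeta\hat\phi(\zeta)q_T(\zeta)$ over torsion points. For $g\in\CA$, put
\[[\phi]g=\sum_\zeta\hat\phi(\zeta)\,g(\,\cdot+\zeta).\]
The map $\phi\mapsto[\phi]$ is a ring homomorphism. Each $[\phi]$ commutes with the $\partial^\tau_{ij}$, and $[\phi]q_T=\phi(T)q_T$. We write $[\CU]$ when $\phi$ is the characteristic function of $\CU$. If $\CU$ is a union of cosets of $p^h\Lambda$, put
\[B_h(\CU)=\{X\in\CO_C^{\dim\CH}: X\equiv\eta(T)\bmod p^h\text{ for some }T\in\CU\}.\]

\begin{prop}\label{estimate}
Let $h\geq1$, let $\CU\subset\Lambda$ be a union of cosets of $p^h\Lambda$, let $P$ be a polynomial over $C$, and let $g\in\CA$ and $\nu\in\R$.
\begin{enumerate}
\item If $v(P)\geq\nu$ on $B_h(\CU)$, then $v([\CU]P(\partial)g)\geq v(g)+\nu-hc$.
\item If $v(P)=\nu$ on $B_h(\CU)$, then $v(P(\partial)g)\leq v([\CU]g)+\nu+hc$.
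\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal D=\CO(\CH[p^h])^\vee=\CO(\CH^\vee[p^h])$, taken over $\CO_C$. It is an order in the algebra of functions $\Lambda/p^h\Lambda\to C$. For $\phi\in\mathcal D$, the operator $[\phi]$ is comultiplication followed by an integral functional on one factor, so $v([\phi])\geq0$.

The different of a finite flat group scheme with \'etale generic fiber is generated by the Fitting ideal of its module of invariant differentials \cite[Appendice]{Raynaud}. For $\CH^\vee[p^h]$ this module is $(\W/p^h)^c$. So the dual of $\mathcal D$ for the trace form is $p^{-hc}\mathcal D$. This dual contains all $\CO_C$-valued functions. Hence $v([\bar T])\geq-hc$ for every coset $\bar T$ of $p^h\Lambda$.

Modulo $p^h$, the functional $g\mapsto(\partial^\tau_{ij}g)(0)$ kills the ideal of $\CH[p^h]$, because multiplication by $p^h$ has differential $p^h$. Lift it to an element $\phi^\tau_{ij}\in\mathcal D$. Then
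\[\partial^\tau_{ij}=[\phi^\tau_{ij}]+p^hw^\tau_{ij},\qquad v(w^\tau_{ij})\geq0,\]
and all these operators commute. Applying them to $q_T$ gives $\phi(T)\equiv\eta(T)\bmod p^h$, where $\phi=(\phi^\tau_{ij})$. For a coset $\bar T\subset\CU$, put $P_{\bar T}(W)=P(\phi(\bar T)+p^hW)$. Then
\[[\CU]P(\partial)=\sum_{\bar T\subset\CU}[\bar T]\,P_{\bar T}(w).\]
In case (1), the coefficients of $P_{\bar T}$ have valuation at least $\nu$, which gives the claim. In case (2), $1/P_{\bar T}$ is a power series whose coefficients tend to $0$ and have valuation at least $-\nu$. The operator $M=\sum[\bar T](1/P_{\bar T})(w)$ then satisfies $v(M)\geq-\nu-hc$ and $MP(\partial)=[\CU]$.
\end{proof}

Let $t(T)=(t_{\p,r})$ be the family of leading principal minors of $T\in\Lambda$. They lie in $\CO_\p$. Given $X$, let $s_{\tau,r}(X)$ be the $r$-th leading minor of the matrix $(X^\tau_{ij}/\Omega_{\tau,i}\Omega_{\tau^*,j})$. By Lemma \ref{periods},
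\begin{equation}\label{minors}
\Delta_\lambda(X)=\Omega^\lambda s(X)^\lambda,\qquad v\bigl(s(X)-s(t(T))\bigr)>h-1\quad\text{if }X\equiv\eta(T)\bmod p^h.
\end{equation}

\section{Congruences among the differential operators}\label{opsection}

\subsection{Two-sided bounds for all weights}

Recall that $\vartheta^\lambda=\Theta^\lambda/\Omega^\lambda$.

\begin{thm}\label{operators}
Let $\lambda\neq\lambda'$ be symmetric weights, and let $\alpha,\alpha'\in C^\times$. Then
\begin{gather*}
\ell(\lambda)-c(\lambda)\leq v(\Theta^\lambda)\leq\ell(\lambda),\\
\delta-2c(\lambda+\lambda')\leq v(\alpha\vartheta^\lambda-\alpha'\vartheta^{\lambda'})\leq\delta.
\end{gather*}
\end{thm}

\begin{proof}
For the first line take $\br=\br(\lambda)$ and $P=\Delta_\lambda$. For the second take $\br=\br(\lambda+\lambda')$ and $P(X)=Q(s(X))$, with $Q$ as in Lemma \ref{binomial}. By \eqref{restrict}, the operator $D$ in question satisfies $(Dg)_x=P(\partial)g_x$.

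By \eqref{minors}, in the first case $v(P)\geq\ell(\lambda)$ on $B_1(\Lambda)$. By \eqref{minors} and Lemma \ref{binomial}(1), in the second case $v(P)\geq\delta$ on $B_2(\Lambda)$. The lower bounds follow from Proposition \ref{estimate}(1).

For the upper bounds, fix $x$. The line bundle $\det\omega$ is ample \cite[Theorem 7.2.4.1]{Lan}, and $o_x$ is a closed immersion. So the ring generated by the $g_x$, for integral forms $g$ of scalar weight, is dense in the local ring $\CO(\CH)$. The functional $g\mapsto(P(\partial)g)(0)$ involves only finitely many coefficients of $g$. It therefore has valuation at least $v(D)$ on all of $\CO(\CH_{\CO_C})$. Applying it to $q_T$ gives
\[v(D)\leq v(P(\eta(T)))\qquad\text{for all }T\in\Lambda.\]
In the first case take $T=1$. In the second, take $T$ whose leading minors are the $t$ of Lemma \ref{binomial}(2). Such a $T$ exists. If the exceptional entry $t_{\p,r}$ has $r=r_\p$, use a diagonal matrix. Otherwise, insert the block $\left(\begin{smallmatrix}t_{\p,r}&a\\a^*&0\end{smallmatrix}\right)$, with $aa^*=-1$, in rows $r$ and $r+1$ of the identity matrix.
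\end{proof}

The upper bounds were obtained from forms of scalar weight. So the theorem also holds on the subspace $V^N$ of $p$-adic automorphic forms used in \cite{EM}.

\begin{cor}\label{kummer}
Let $\lambda\neq\lambda'$ be symmetric weights, and let $m\geq0$.
\begin{enumerate}
\item Suppose $k_{\tau,r}\equiv k'_{\tau,r}\bmod p^m(p^{e_\p}-1)$ for all $\tau|\p$ and all $r$. Suppose also that $\min(k_{\tau,r},k'_{\tau,r})>m$ whenever the two differ. Then $\vartheta^\lambda\equiv\vartheta^{\lambda'}\bmod p^{m+1-2c(\lambda+\lambda')}$.
\item If $\lambda$ and $\lambda'$ are simple, then $\Theta^\lambda\equiv\Theta^{\lambda'}\bmod p^m$ if and only if $d\geq m$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\alpha=\alpha'=1$, so that $\delta=d$. In (1) we have $d\geq m+1$. In (2) we have $c(\lambda+\lambda')=0$.
\end{proof}

\begin{rmk}
The modulus printed in \cite[Theorem 6.3.10]{EM} is $p^m(p-1)$. When some $e_\p>1$, part (2) shows that this hypothesis has to be read as a congruence between characters of the torus. The modulus $p^m(p^{e_\p}-1)$ suffices for that.
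\end{rmk}

\begin{rmk}
The loss $c(\lambda)$ does occur. Suppose exactly one $\tau|\p$ in $\T_0$ has $b_\tau>0$. Let the only nonzero entry of $\lambda$ be $k_{\tau,1}=k=p^{e_\p}-1$. Then $\CH$ has dimension one, $c(\lambda)=e_\p-1$, and $\ell(\lambda)=k/(p-1)-1$. Applying $\partial^k$ to the $k$-th power of a parameter gives $v(\Theta^\lambda)\leq v(k!)=\ell(\lambda)-c(\lambda)$, so equality holds.
\end{rmk}

\section{Nonvanishing of $p$-depletions of classical forms}\label{nonvanishing}

\subsection{Spherical vectors}

Fix $\p$, and put $L=F_{0,\p}$. Let $G_r=\mathrm{SU}(r,r)(L)$, which is $\mathrm{SL}_{2r}(L)$ if $\p$ splits in $F$. Let $K_r$ be its standard hyperspecial subgroup, and let $N_r\cong\Her_r(F_\p)$ be the unipotent radical of its Siegel parabolic.

For a vector $w$ in a smooth representation $\pi$, let $\supp(w)$ be the set of $T\in\Her_r(F_\p)$ such that $w$ has nonzero image in the $\psi_T$-coinvariants of $N_r$. Smooth representations of $N_r$ are the compactly supported sections of sheaves on the dual group, and these coinvariants are the stalks \cite{BZ}. So $\supp(w)$ is compact, it is empty only if $w=0$, and
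\begin{equation}\label{shift}
\supp(uw-w)=\{T\in\supp(w):\psi_T(u)\neq1\}\qquad(u\in N_r).
\end{equation}
Let $\pi^{\mathrm s}$ be the space of $w$ such that $\det T=0$ for all $T\in\supp(w)$.

\begin{lem}\label{spherical}
Let $\pi$ be a smooth representation of $G_r$ over $\C$, with $r\geq1$.
\begin{enumerate}
\item The subspace $\pi^{\mathrm s}$ is stable under $G_r$.
\item If $w\notin\pi^{\mathrm s}$ is fixed by $K_r$, then $\supp(w)$ contains an integral matrix all of whose leading principal minors are units.
\end{enumerate}
\end{lem}

\begin{proof}
We first recall the Fourier--Jacobi construction, for $r\geq2$. Let $J$ be the unipotent radical of the stabilizer of the first isotropic line. It is a Heisenberg group normalized by $G_{r-1}$, and its center is the $(1,1)$ entry of $N_r$. Let $t\in L^\times$. By the Stone--von Neumann theorem, the coinvariants of $\pi$ for the character $\psi(t\,\cdot)$ of this center are
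\[\CS(F_\p^{r-1})\otimes\pi_t.\]
Here $\pi_t$ is a smooth representation of $G_{r-1}$, and the Schwartz space carries the Schr\"odinger--Weil representation of $G_{r-1}\ltimes J$. (See \cite[Chapters 2 and 3]{MVW} and \cite{Kudla}; the metaplectic cover splits over $G_{r-1}$.) The group $N_r$ acts on the Schwartz space, at the point $x$, through $\psi_{T(x)}$, where $T(x)=t\binom1x(1\ \ {}^{\mathrm t}x^*)$. View the image $w_t$ of $w$ as a function of $x$ with values in $\pi_t$. Then
\begin{equation}\label{FJ}
T(x)+\diag(0,T')\in\supp(w)\iff T'\in\supp(w_t(x)).
\end{equation}
Every $T$ with $T_{11}=t$ has this form, and then $\det T=t\det T'$.

We prove (1) by induction on $r$. For $r=1$, $\pi^{\mathrm s}$ consists of the $N_1$-fixed vectors. These are fixed by $G_1=\mathrm{SL}_2(L)$, which is generated by $N_1$ and any open subgroup. Let $r\geq2$. Any $w$ is fixed by an open subgroup of the Siegel Levi, and such a subgroup has open orbits on nondegenerate matrices. So if $\supp(w)$ contains a nondegenerate $T$, it contains one with $T_{11}\neq0$. By \eqref{FJ}, $w\in\pi^{\mathrm s}$ if and only if $w_t\in\CS\otimes\pi_t^{\mathrm s}$ for all $t$. By induction, $\pi^{\mathrm s}$ is stable under $G_{r-1}$. It is also stable under the Siegel parabolic, and these two subgroups generate $G_r$.

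We now prove (2). All $T\in\supp(w)$ are integral. Suppose that all the nondegenerate ones are divisible by $p$. By \eqref{shift}, the image of $w$ in $\pi/\pi^{\mathrm s}$ is then fixed by $p^{-1}\Her_r(\CO_{F,\p})$ as well as by $K_r$. The group is simply connected, so the affine Bruhat decomposition shows that $K_r$ is a maximal proper subgroup of $G_r$. Hence this image is fixed by $G_r$, and in particular by $N_r$. By \eqref{shift} again, $w\in\pi^{\mathrm s}$, a contradiction.

So $\supp(w)$ contains a nondegenerate $T$ that is nonzero modulo $p$. This settles the case $r=1$. For $r\geq2$, we may act by $\mathrm{SL}_r(\CO_{F,\p})\subset K_r$ and assume that $t=T_{11}$ is a unit. Then the vectors of $\CS(F_\p^{r-1})$ fixed by $J\cap K_r$ are the multiples of the characteristic function $\phi_0$ of $\CO_{F,\p}^{r-1}$, and $\phi_0$ is fixed by $K_{r-1}$. Hence $w_t=\phi_0\otimes w'$, with $w'$ fixed by $K_{r-1}$. By \eqref{FJ}, $w'\notin\pi_t^{\mathrm s}$. By induction, $\supp(w')$ contains an integral $T'$ with unit leading minors. Then $\diag(t,T')\in\supp(w)$.
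\end{proof}

\subsection{The depletion of a classical form}

Let $f$ be a classical form. For $\br$ as in Section \ref{structure}, let $\Lambda^\times\subset\Lambda$ be the set of $T$ all of whose leading principal minors are units. The valuation of the \emph{$p$-depletion} of $f$ is
\[\beta_\br(f)=\inf_{x\in\CX}v\bigl([\Lambda^\times]f_x\bigr)\in\R\cup\{\infty\}.\]
For $\br=0$ this is $v(f)$. If $\br(\lambda)\leq\br$, then $v(\Delta_\lambda)=\ell(\lambda)$ on $B_1(\Lambda^\times)$, by \eqref{minors}. So Proposition \ref{estimate}(2) gives
\begin{equation}\label{upper}
v(\Theta^\lambda f)\leq\ell(\lambda)+c(\br)+\beta_\br(f).
\end{equation}

\begin{lem}\label{reduced}
If $\Theta^\lambda f\neq0$, then $\Theta^{m\lambda}f\neq0$ for all $m\geq1$.
\end{lem}

\begin{proof}
By Corollary \ref{indep}, we may replace $p$ by a large prime that splits completely in $F$. Then $c(\lambda)=0$, and $\CH$ is a formal torus. By Mahler's theorem, $\CA$ is the space of bounded measures on $\Lambda$, and $\Delta_\lambda(\partial)$ is multiplication by a continuous function. A bounded measure killed by a power of this function vanishes on every compact open set where the function has no zero. So it is killed by the function itself. Now apply \eqref{restrict}.
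\end{proof}

\begin{prop}\label{depletion}
If $\Theta^\lambda f\neq0$ and $\br=\br(\lambda)$, then $\beta_\br(f)<\infty$.
\end{prop}

\begin{proof}
Put $c=c(\br)$. By Lemma \ref{reduced}, there is an $x\in\CX$ with $\Delta_\lambda(\partial)^{c+1}f_x\neq0$. Let $w$ be the restriction of $\tilde f$ to the connected component of $y_x$ in $\CP_\infty$. It is a spherical vector in the smooth representation of $G(\Q_p)$ on the regular functions on this component. Let $S\subset\Lambda$ be its support with respect to $N=\prod_\p N_{r_\p}$.

For locally constant $\phi$ on $\Lambda$, put $\phi\cdot w=\sum_\zeta\hat\phi(\zeta)\,u_\zeta w$. By Proposition \ref{characters}(2), this operation multiplies the image of $w$ in the $\psi_T$-coinvariants by $\phi(T)$. So $\phi\cdot w=0$ if and only if $\phi$ vanishes on $S$. The same proposition gives
\begin{equation}\label{hecke}
([\phi]f_{xg})(\zeta)=(\phi\cdot w)(y_xg\,u_\zeta)
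\end{equation}
for all $g\in G(\A_f^p)$ and all torsion points $\zeta$.

We claim that $S$ contains a $T$ all of whose components $T_\p$ are nondegenerate. Suppose not. For each $\p$ with $r_\p>0$, the polynomial $\Delta_\lambda$ has a factor that is a minor of size $r_\p$ at some $\tau|\p$. So $\Delta_\lambda(\eta(T))=0$ for all $T\in S$. Let $h\geq1$ and $\CU=S+p^h\Lambda$. By \eqref{hecke}, $[\CU]f_x-f_x$ vanishes at all torsion points. It is therefore zero, because $\CO(\CH)=\varprojlim\CO(\CH[p^m])$ and each $\CH[p^m]$ is flat with \'etale generic fiber. On $B_h(\CU)$ we have $v(\Delta_\lambda^{c+1})\geq h(c+1)$. Proposition \ref{estimate}(1) gives
\[v\bigl(\Delta_\lambda(\partial)^{c+1}f_x\bigr)\geq v(f_x)+h(c+1)-hc=v(f_x)+h.\]
Since $h$ is arbitrary, this contradicts the choice of $x$.

Starting from such a $T$, we treat one $\p$ at a time. We apply Lemma \ref{spherical}(2) to the image of $w$ in the coinvariants for the characters $\psi_{T_{\p'}}$ with $\p'\neq\p$. This replaces $T_\p$ by a matrix with unit leading minors, while keeping $T$ in $S$. Hence $S$ meets $\Lambda^\times$, and $\phi\cdot w\neq0$ for the characteristic function $\phi$ of $\Lambda^\times$. By Lemma \ref{density}, $\phi\cdot w$ is nonzero at some $y_xg$ with $g\in G(\A_f^p)$. By \eqref{hecke}, $[\Lambda^\times]f_{xg}\neq0$.
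\end{proof}

\subsection{Varying the prime}

For $f\neq0$, let $\rk(f)$ be the largest length of a weight $\lambda$ with $\Delta_\lambda(\partial)\tilde f\neq0$. Let $\beta(f)$ be the maximum of the $\beta_\br(f)$ over all $\br$ with $r_\p\leq\min(R_\p,\rk(f))$.

\begin{prop}\label{rank}
We have $\Theta^\lambda f\neq0$ if and only if $\lambda$ has length at most $\rk(f)$. Moreover, $v(f)\leq\beta(f)<\infty$.
\end{prop}

\begin{proof}
Put $r=\rk(f)$. If $r=0$, the first assertion is Corollary \ref{indep}. Otherwise, choose $\lambda_1$ with $\Delta_{\lambda_1}(\partial)\tilde f\neq0$ and with a nonzero entry at some $(\tau,r)$. Let $\lambda_2$ have a single nonzero entry, at $(\tau',r')$ with $r'\leq r$. By Chebotarev's theorem, there are a large auxiliary prime and a choice of $\iota$ for which $\tau$ and $\tau'$ induce the same prime of $F_0$. For this choice, $\br(\lambda_1+\lambda_2)=\br(\lambda_1)$. Proposition \ref{depletion}, \eqref{upper} and Corollary \ref{indep} then give $\Delta_{\lambda_1+\lambda_2}(\partial)\tilde f\neq0$.

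Repeating this, we find that $\Delta_{\lambda_1+\lambda}(\partial)\tilde f\neq0$ for every $\lambda$ of length at most $r$. Hence $\Delta_\lambda(\partial)\tilde f\neq0$, which proves the first assertion. Each $\br$ in the definition of $\beta(f)$ equals $\br(\lambda)$ for such a $\lambda$. So $\beta(f)$ is finite by Proposition \ref{depletion}, and $\beta(f)\geq\beta_0(f)=v(f)$.
\end{proof}

\begin{rmk}\label{hds}
The function $\tilde f$ generates a nonzero quotient of a generalized Verma module for $\bigoplus_{\T_0}\mathfrak{gl}_n$, and that module is free over $\C[\partial]$. It is irreducible when $\kappa_{a_\tau,\tau}+\kappa_{a_{\tau^*},\tau^*}\geq n$ for all $\tau$ with $b_\tau>0$, which is the range of the holomorphic discrete series \cite{HC}. For such $\kappa$, every nonzero $f$ has $\Theta^\lambda f\neq0$ for all $\lambda$.
\end{rmk}

\begin{prop}\label{almostall}
Let $f\neq0$ be defined over $\bar\Q$. For all but finitely many $p$, and every $\iota$, we have $v(f)=\beta(f)=0$.
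\end{prop}

\begin{proof}
Fix a weight $\lambda$ of length at most $\rk(f)$. We first show that $v(\Theta^\lambda f)=0$ for almost all $p$. Choose a component $\CP^0$ of $\CP_\infty$ on which $\varphi=\Delta_\lambda(\partial)\tilde f$ is nonzero. By Lemma \ref{density}, the translates of $\varphi$ under $G(\A_f)$ have no common zero on $\CP^0$. Since $\CP^0$ is quasi-compact, finitely many translates $g_1\varphi,\dots,g_m\varphi$ already have none. They are defined over $\bar\Q$, at some finite level $K'\subset K$.

Now spread out. After inverting finitely many primes, $\varphi$ and the $g_i\varphi$ extend to the integral frame bundles, and the $g_i\varphi$ have no common zero on the corresponding component of level $K'$. We also discard the primes at which $K'$ is not hyperspecial or some $g_i$ is not in $K_p$. For any remaining $p$, some $y_x$ maps to an integral point of this component. So one of the values
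\[(g_i\varphi)(y_x)=(\Theta^\lambda f)(xg_i^p)\]
is a unit, where $g_i^p$ is the part of $g_i$ away from $p$. Hence $v(\Theta^\lambda f)=0$.

Apply this to the finitely many weights of length at most $\rk(f)$ whose entries are at most $1+[F_0:\Q]n^2$, and let $p$ avoid all the exceptions. Then $v(f)=0$. Let $\br$ occur in the definition of $\beta(f)$, and put $c=c(\br)$. Let $\lambda$ have $k_{\tau,r}=c+1$ for $\tau|\p$ and $r\leq\min(r_\p,b_\tau)$, and no other nonzero entries.

On $B_1(\Lambda\smallsetminus\Lambda^\times)$, one of the minors occurring in $\Delta_\lambda$ is divisible by $p$ at each point. So $v(\Delta_\lambda)\geq c+1$ there. By Proposition \ref{estimate}(1),
\[\Delta_\lambda(\partial)f_x\equiv\Delta_\lambda(\partial)[\Lambda^\times]f_x\pmod p.\]
The left side has valuation $0$ for some $x$, and $v(\Delta_\lambda(\partial))\geq0$. Therefore $\beta_\br(f)\leq0$.
\end{proof}

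\section{Congruences and $p$-adic families of classical forms}\label{families}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $p$ be an odd prime unramified in $F$. Let $f\neq0$ be a classical form, of any weight and of level prime to $p$.
\begin{enumerate}
\item If $\lambda$ has length greater than $\rk(f)$, then $\Theta^\lambda f=0$. Otherwise,
\[\ell(\lambda)-c(\lambda)+v(f)\ \leq\ v(\Theta^\lambda f)\ \leq\ \ell(\lambda)+c(\lambda)+\beta(f).\]
\item Let $\lambda\neq\lambda'$ have length at most $\rk(f)$, let $\alpha,\alpha'\in C^\times$, and put $c=c(\lambda+\lambda')$. Then
\[\delta-2c+v(f)\ \leq\ v(\alpha\vartheta^\lambda f-\alpha'\vartheta^{\lambda'}f)\ \leq\ \delta^\times+2c+\beta(f).\]
Here $\delta=\delta^\times$ if the pair $(\lambda,\lambda')$ is large, or if $v(\alpha)\neq v(\alpha')$.
\item The numbers $v(f)$ and $\beta(f)$ are finite. If $f$ is defined over $\bar\Q$, both are zero for all but finitely many $p$.
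\end{enumerate}
\end{thm}

\begin{proof}
Part (3) is contained in Propositions \ref{rank} and \ref{almostall}. Part (1) follows from Proposition \ref{rank}, Theorem \ref{operators} and \eqref{upper}. The lower bound in (2) follows from Theorem \ref{operators}, and the last sentence of (2) from \eqref{delta}.

It remains to prove the upper bound in (2). Take $\br=\br(\lambda+\lambda')$. For a family of units $t=(t_{\p,r})$, put
\[\CU_t=\{T\in\Lambda:t(T)\equiv t\bmod p^2\},\qquad \beta_t=\inf_xv([\CU_t]f_x).\]
We claim that $\beta_t$ does not depend on $t$. Let $a=(a_{\p,i})_{i\leq r_\p}$ have entries in $\CO_{F,\p}^\times$. Let it act on $\X_{\p,i}$ by $a_{\p,i}$, on $\X_{\p,n+1-i}$ by $(a_{\p,i}^*)^{-1}$, and trivially on $Z$. This automorphism of $\X$ permutes $\CX$, and it induces an automorphism of $\CH$ by transport of structure. Since $\tilde f$ is a weight vector, $f_{xa}$ is a unit times the pullback of $f_x$ by this automorphism. On characters, the automorphism multiplies $T_{\p,ij}$ by $(a_{\p,i}a_{\p,j}^*)^{\pm1}$. So it multiplies the $r$-th leading minor by the norm of $(a_{\p,1}\cdots a_{\p,r})^{\pm1}$. The norm $\CO_{F,\p}^\times\to\CO_\p^\times$ is surjective, so the sets $\CU_t$ are permuted transitively. This proves the claim.

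The distinct sets $\CU_t$ partition $\Lambda^\times$, so $\beta_t\leq\beta_\br(f)\leq\beta(f)$. Choose $t$ as in Lemma \ref{binomial}(3). By \eqref{minors}, the polynomial $P(X)=Q(s(X))$ has valuation exactly $\delta^\times$ on $B_2(\CU_t)$. Proposition \ref{estimate}(2) gives
\[v(P(\partial)f_x)\leq v([\CU_t]f_x)+\delta^\times+2c.\]
Take the infimum over $x$ and use \eqref{restrict}.
\end{proof}

Theorem \ref{intro1} follows by taking $(\alpha,\alpha')=(\Omega^\lambda,\Omega^{\lambda'})$ and $(\alpha,\alpha')=(1,1)$.

\begin{rmk}\label{failure}
Suppose that non-simple weights exist, so that $b_\tau$ is not constant above some $\p$. Let $r=1+\min_{\tau|\p}b_\tau$, and choose $\tau|\p$ with $b_\tau\geq r$. Then $0<\rho_{\tau,r}<1/(p-1)$. Let $\lambda$ and $\lambda'$ have their only nonzero entries at $(\tau,r)$, equal to $m+1$ and $m+1+p^m(p^{e_\p}-1)$. These weights satisfy every hypothesis of \cite[Theorem 6.3.10]{EM} except simplicity. For every classical $f$ with $\rk(f)\geq r$, Theorem \ref{main} gives
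\[v(\Theta^\lambda f-\Theta^{\lambda'}f)=(m+1)\rho_{\tau,r}+O(1).\]
So the congruence modulo $p^{m+1}$ fails for all large $m$. The division by periods cannot be avoided.
\end{rmk}

\begin{rmk}\label{periodic}
In Theorem \ref{main}(2), suppose $d>3c+\beta(f)-v(f)$. Then $v(\vartheta^\lambda f-\vartheta^{\lambda'}f)>v(\vartheta^\lambda f)$, so
\[v(\Theta^\lambda f)-\ell(\lambda)=v(\Theta^{\lambda'}f)-\ell(\lambda').\]
Thus the error in Theorem \ref{main}(1) is eventually periodic in each $k_{\tau,r}$.
\end{rmk}

\subsection{Convergence and nonvanishing of families}

\begin{cor}
Let $f\neq0$ be a classical form, and let $(\lambda_i)$ be a sequence of weights of length at most $\rk(f)$. Assume that each block of $\lambda_i$ either is independent of $i$ or has size tending to infinity.
\begin{enumerate}
\item The sequence $\vartheta^{\lambda_i}f$ converges in $V_C$ if and only if the characters $t\mapsto s(t)^{\lambda_i}$ of $\prod_{\p,r}\CO_\p^\times$ converge uniformly.
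\item When it converges, its limit is nonzero.
\item The sequence $\Theta^{\lambda_i}f$ tends to $0$ if and only if $\ell(\lambda_i)\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{unitcase}, the uniform distance between two distinct such characters is $p^{-d^\times}$. By the assumption on the blocks, $d(\lambda_i,\lambda_j)$ tends to infinity with $i$ and $j$ if and only if $d^\times(\lambda_i,\lambda_j)$ does. So (1) follows from Theorem \ref{main}(2) with $\alpha=\alpha'=1$. By Theorem \ref{main}(1), $v(\vartheta^{\lambda_i}f)$ is bounded above and below. This gives (2) and (3).
\end{proof}

In particular, let $f$ be a nonzero classical form whose weight is as in Remark \ref{hds}. Then the limit forms $\Theta^\chi(f)$ constructed from simple weights in \cite[Sections 6.3 and 7]{EM} are all nonzero.

\end{document}
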